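# A short proof of Paterson's duality theorem for Fourier algebras of groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paterson proved that the bisections of a locally compact groupoid $G$ correspond homeomorphically to the multiplicative module maps on its Fourier algebra $A(G)$, provided that $G$ is locally a product and is covered by its bisections. We give a short elementary proof that needs neither hypothesis. It rests on a one-page proof that every character of $A(G)$ is a point evaluation. This answers a question of Paterson, previously settled for groups and for étale groupoids. The key step is the equality case of the Cauchy–Schwarz inequality.

## 1. Introduction

Throughout, $G$ is a second countable, locally compact Hausdorff groupoid with a left Haar system, and $A(G)$ is its Fourier algebra in the sense of Paterson [4]. The definitions are recalled in Section 2.

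### Previous results

Eymard [3] proved that when $G$ is a group, the characters of $A(G)$ are exactly the point evaluations. Paterson asked whether this holds for groupoids [4, open problem (ii)], and proved the following substitute as the main theorem of his paper.

**Paterson's theorem** [4, Theorem 5]. *Assume the following.*

- **(P1)** *$G$ is locally a product: each point has an open neighbourhood $U$ that is homeomorphic over $r(U)$ to a product $r(U)\times Y$, in such a way that the Haar measures on the fibres of $U$ all correspond to one measure on $Y$.*
- **(P2)** *Every point of $G$ lies on a global bisection.*

*Then the natural map $\zeta$ from the set $\Gamma$ of bisections of $G$ to the set $\Phi_{A(G)}$ of multiplicative module maps on $A(G)$ is a homeomorphism for the pointwise topologies.*

The original proof is the only one I know of in this generality. Recently, DeGaetani and Ghandehari [1] answered the question about characters for étale groupoids, and noted that it remained open in general. The étale case does not cover Paterson's theorem, which also applies to non-discrete groups and to many non-étale Lie groupoids.

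### What is new

**Theorem A.** *For every $G$, each character of $A(G)$ is evaluation at a unique point of $G$. This identifies the Gelfand spectrum of $A(G)$ homeomorphically with $G$.*

**Theorem B.** *For every $G$, the map $\zeta:\Gamma\to\Phi_{A(G)}$ is a homeomorphism for the pointwise topologies. Thus Paterson's theorem holds without (P1) and (P2).*

The proof also shows that the compactness condition in the definition of $\Phi_{A(G)}$ is redundant. Section 5 deduces a positive answer to open problem (iii) of [4].

Paterson builds an algebra $VN(G)$ of operators on a Hilbert module, and identifies it with a module dual of an auxiliary space $\mathcal A(G)$. He represents a multiplicative module map by such an operator and analyses its support. He then identifies the operator using translation by bisections, product charts and a Peetre-type lemma on local operators.

The present proof uses none of this machinery. We treat one scalar character at a time. It is concentrated at a point $x$, and so defines a contraction $T$ between two ordinary $L^2$ spaces. Testing on functions that are constant near $x$ gives $\langle T1_K,1_{xK}\rangle=\|1_K\|^2$ for compact $K$. Since $T$ is a contraction, this forces $T1_K=1_{xK}$, so $T$ is translation by $x$. No result of [4] is assumed, and Eymard's theorem is reproved along the way.

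Several ingredients are classical. Localising a character at a point is a standard argument for function algebras. Representing functionals by operators, and testing these on indicator functions, are ideas from [3] and [4]. Coefficients that are constant on an open set go back to [3, Lemme 3.2], with groupoid versions in [6] and [4]. The simplification comes from working on a single fibre and using the sharp bound $\|T\|\le1$.

## 2. Definitions

### The groupoid

Write $G^0$ for the unit space, $r$ and $s$ for the range and source maps, and $G^u=r^{-1}(u)$. A left Haar system [5] is a family of Radon measures $\lambda^u$ on $G^u$, each with full support, such that:

- $u\mapsto\int f\,d\lambda^u$ is continuous for every $f\in C_c(G)$;
- $t\mapsto xt$ carries $\lambda^{s(x)}$ to $\lambda^{r(x)}$ for every $x\in G$.

Put $H_u=L^2(G^u,\lambda^u)$. Inner products are conjugate linear in the first variable. Each $x\in G$ gives a unitary
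$$L_x:H_{s(x)}\to H_{r(x)},\qquad (L_x\xi)(t)=\xi(x^{-1}t).$$
For $f\in C_c(G)$, put $f^u=f|_{G^u}$. These restrictions are dense in $H_u$, and $u\mapsto\|f^u\|$ is continuous. Put $\|f\|_\Delta=\sup_u\|f^u\|$. For $f,g\in C_c(G)$, define
$$[f,g](y)=\langle L_yf^{s(y)},g^{r(y)}\rangle=\int\overline{f(t)}\,g(yt)\,d\lambda^{s(y)}(t).\tag{1}$$
This is the convolution $g*f^*$, where $f^*(t)=\overline{f(t^{-1})}$, so it lies in $C_c(G)$.

### The Fourier algebra

Consider a continuous field of Hilbert spaces over $G^0$ (see [2, Chapter 10]) with a continuous unitary action $\pi$ of $G$. Two bounded continuous sections $\xi,\eta$ give the *coefficient*
$$y\mapsto\langle\pi_y\xi(s(y)),\eta(r(y))\rangle .$$
The space $B(G)$ consists of the coefficients of all such fields. The norm $\|\phi\|$ is the infimum of $\|\xi\|_\Delta\|\eta\|_\Delta$ over all representations of $\phi$, where $\|\xi\|_\Delta=\sup_u\|\xi(u)\|$.

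This is a Banach algebra under pointwise operations. Tensor products give submultiplicativity. After scaling each pair so that $\|\xi\|_\Delta=\|\eta\|_\Delta$, finite direct sums give the triangle inequality, and countable direct sums show that absolutely convergent series converge.

The *Fourier algebra* $A=A(G)$ is the closed subalgebra of $B(G)$ generated by the functions (1). Directly from the definition of the norm,
$$\|\phi\|_\infty\le\|\phi\|,\qquad \|[f,g]\|\le\|f\|_\Delta\|g\|_\Delta.\tag{2}$$
The compactly supported elements are dense in $A$, so $A\subset C_0(G)$. A *character* is a nonzero multiplicative linear functional. As on any Banach algebra, characters have norm at most $1$.

The algebra $D=C_0(G^0)$ acts boundedly on $B(G)$ by
$$(\phi b)(y)=\phi(y)\,b(r(y)),\qquad (b\phi)(y)=b(s(y))\,\phi(y).$$
These operations multiply $\eta$ by $b$ and $\xi$ by $\bar b$, respectively. They preserve the set of functions (1), and hence preserve $A$.

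### Multiplicative module maps and bisections

Let $E^2$ be the completion of $C_c(G)$ for $\|\cdot\|_\Delta$. It is a Hilbert $D$-module with inner product $\langle k,g\rangle_D(u)=\langle k^u,g^u\rangle$. An operator $E^2\to D$ is *compact* if it lies in the closed span of the rank-one operators $g\mapsto h\langle k,g\rangle_D$, where $h\in D$ and $k\in E^2$.

The set $\Phi_{A(G)}$ consists of the pairs $(\alpha,\beta)$ of bounded linear maps $A\to D$ such that:

- **(M1)** $\alpha(\phi b)=\alpha(\phi)b$ and $\beta(b\phi)=b\beta(\phi)$ for all $\phi\in A$ and $b\in D$;
- **(M2)** for each $u\in G^0$ there is $\phi\in A$ with $\alpha(\phi)(u)\neq0$;
- **(M3)** there is a homeomorphism $J$ of $G^0$ with $\beta(\phi)\circ J=\alpha(\phi)$ for all $\phi\in A$;
- **(M4)** for each $f\in C_c(G)$, the map $g\mapsto\alpha(g*f)$ extends from $C_c(G)$ to a compact operator $E^2\to D$;
- **(M5)** $\alpha$ is multiplicative.

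Paterson writes (M4) as $\alpha|_{\mathcal A(G)}\in\mathcal A^r_K(G)'$, which also asks that this restriction be a bounded right module map. That part is automatic. Indeed, $\mathcal A(G)$ consists of the sums $\sum[f_n,g_n]$ with $\sum\|f_n\|_\Delta\|g_n\|_\Delta<\infty$, normed by the infimum of the latter sums, so (2) includes it contractively in $A$.

A *bisection* is a set $a\subset G$ that both $r$ and $s$ map homeomorphically onto $G^0$. Write $a^u$ for its point with range $u$, and $a_u$ for its point with source $u$. The map in Theorem B is
$$\zeta(a)=(\alpha^a,\beta_a),\qquad \alpha^a(\phi)(u)=\phi(a^u),\qquad \beta_a(\phi)(u)=\phi(a_u).$$

The *pointwise topology* on $\Gamma$ is the weakest one making all the maps $a\mapsto a^u$ and $a\mapsto a_u$ continuous. On $\Phi_{A(G)}$ it is the weakest one making all the maps $(\alpha,\beta)\mapsto\alpha(\phi)(u)$ and $(\alpha,\beta)\mapsto\beta(\phi)(u)$ continuous.

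## 3. Characters are point evaluations

**Lemma.** *If $W\subset G$ is open and $x\in W$, then some $\phi\in A$ vanishes off $W$ and has $\phi(x)\ne0$. Consequently, the point evaluations are distinct characters of $A$, and a net $x_i$ converges to $x$ if and only if $\phi(x_i)\to\phi(x)$ for all $\phi\in A$.*

*Proof.* By continuity of the groupoid operations, there are open sets $P\ni x$ and $Q\ni s(x)$ in $G$ with $PQ^{-1}\subset W$. Take nonnegative $g\in C_c(P)$ and $f\in C_c(Q)$ with $g(x)=f(s(x))=1$. By (1), the function $\phi=[f,g]$ vanishes off $PQ^{-1}$. Also $\phi(x)>0$, because $\lambda^{s(x)}$ has full support.

Thus the evaluations are nonzero and distinct. If $\phi(x_i)\to\phi(x)$ for this $\phi$, then eventually $x_i\in W$, which gives the assertion about nets. ∎

**Proof of Theorem A.** By the Lemma, it remains only to show that a given character $\chi$ is a point evaluation.

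**Step 1. There is a point $x\in G$ such that**
$$\chi(\phi)=\phi(x)\quad\text{whenever }\phi\in A\text{ is constant near }x.\tag{3}$$

Choose a compactly supported $\theta\in A$ with $\chi(\theta)\neq0$. Suppose that for every $y\in G$ some $\phi_y\in A$ vanishes near $y$ and has $\chi(\phi_y)\ne0$. Compactness of $\operatorname{supp}\theta$ then gives points $y_1,\dots,y_n$ with $\theta\phi_{y_1}\cdots\phi_{y_n}=0$. Applying $\chi$ gives a contradiction.

So there is a point $x$ such that $\chi$ annihilates every element of $A$ that vanishes near $x$. If $\phi$ is constant near $x$, apply this to $\phi\theta-\phi(x)\theta$ to obtain (3).

From now on, put $u=r(x)$ and $v=s(x)$.

**Step 2. There is a linear contraction $T:H_v\to H_u$ such that**
$$\chi([f,g])=\langle Tf^v,g^u\rangle\qquad(f,g\in C_c(G)).\tag{4}$$

Let $M>\|f^v\|$ and $N>\|g^u\|$. Define $f_1,g_1\in C_c(G)$ by
$$f_1(t)=\frac{M f(t)}{\max\{M,\|f^{r(t)}\|\}},\qquad g_1(t)=\frac{N g(t)}{\max\{N,\|g^{r(t)}\|\}}.$$
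Then $\|f_1\|_\Delta\le M$ and $\|g_1\|_\Delta\le N$. Moreover, $f_1^w=f^w$ for $w$ near $v$, and $g_1^w=g^w$ for $w$ near $u$. Hence $[f,g]-[f_1,g_1]$ vanishes near $x$. By (3), (2) and $\|\chi\|\le1$,
$$|\chi([f,g])|=|\chi([f_1,g_1])|\le MN.$$
It follows that $|\chi([f,g])|\le\|f^v\|\,\|g^u\|$. The sesquilinear form $\chi([f,g])$ therefore depends only on $(f^v,g^u)$, and extends to a form of norm at most $1$ on $H_v\times H_u$. The Riesz representation theorem gives $T$.

**Step 3. For every compact $K\subset G^v$,**
$$\langle T1_K,1_{xK}\rangle=\lambda^v(K).\tag{5}$$

We may assume that $\lambda^v(K)>0$. We approximate $1_K$ and $1_{xK}$ by functions whose coefficient is constant near $x$.

Let $\varepsilon>0$. By outer regularity of $\lambda^u$ and Urysohn's lemma, there is $g\in C_c(G)$ with $0\le g\le1$ and $\|g^u-1_{xK}\|<\varepsilon$, such that $g=1$ on an open subset $W$ of $G$ containing $xK$. The set
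$$F=\{t\in G^v: xt\notin W\}$$
is closed in $G$ and disjoint from $K$. Choose $f\in C_c(G)$ with $0\le f\le 1$, with $f=1$ on $K$, and with $\operatorname{supp}f\cap F=\emptyset$. Then $1_{xK}\le L_xf^v\le g^u$, so also $\|f^v-1_K\|<\varepsilon$.

For all $y$ near $x$, we have $yt\in W$ for every $t\in G^{s(y)}\cap\operatorname{supp}f$. Otherwise there would be $y_n\to x$ and $t_n\in G^{s(y_n)}\cap\operatorname{supp}f$ with $y_nt_n\notin W$, and a cluster point of $(t_n)$ would lie in $\operatorname{supp}f\cap F$. So, by (1),
$$[f,g](y)=m(s(y))\quad\text{for }y\text{ near }x,\qquad\text{where } m(w)=\int f\,d\lambda^w.$$

The function $m$ is continuous and $m(v)\ge\lambda^v(K)>0$. Choose a real $b\in C_c(G^0)$ that equals $m(v)/m$ near $v$, and put $\tilde f=(b\circ r)f$. Then $\tilde f^v=f^v$, and $[\tilde f,g]=(b\circ s)[f,g]$ is constant near $x$. By (4) and (3),
$$\langle Tf^v,g^u\rangle=\chi([\tilde f,g])=[\tilde f,g](x)=\langle L_xf^v,g^u\rangle.$$
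Letting $\varepsilon\to0$ gives $\langle T1_K,1_{xK}\rangle=\langle L_x1_K,1_{xK}\rangle=\lambda^v(K)$.

**Step 4. Conclusion.**

We have $\|1_{xK}\|^2=\lambda^v(K)$ and $\|T1_K\|^2\le\lambda^v(K)$. Hence (5) gives
$$\|T1_K-1_{xK}\|^2=\|T1_K\|^2-2\lambda^v(K)+\lambda^v(K)\le0.$$
Thus $T1_K=L_x1_K$. The indicators of compact sets span a dense subspace of $H_v$, so $T=L_x$.

By (4) and (1), $\chi$ agrees with evaluation at $x$ on every $[f,g]$. These functions generate $A$ as a Banach algebra, so the two characters are equal. ∎

## 4. Proof of Theorem B

**The map $\zeta$ takes values in $\Phi_{A(G)}$.** Let $a\in\Gamma$ and $\phi\in A$. The function $\alpha^a(\phi)$ is continuous. For each $\varepsilon>0$, its modulus is less than $\varepsilon$ off the compact set $r(\{|\phi|\ge\varepsilon\})$. So $\alpha^a(\phi)\in D$, and likewise $\beta_a(\phi)\in D$. Both maps are contractive by (2).

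Conditions (M1) and (M5) are immediate, and (M2) follows from the Lemma. Condition (M3) holds with the homeomorphism $J(u)=s(a^u)$.

For (M4), let $f,g\in C_c(G)$. Then
$$\alpha^a(g*f)(u)=\int g(t)f(t^{-1}a^u)\,d\lambda^u(t)=\langle k^u,g^u\rangle,\qquad\text{where } k(t)=\overline{f(t^{-1}a^{r(t)})}.$$
The function $k$ is continuous. If $k(t)\ne0$, then $y=t^{-1}a^{r(t)}$ lies in $\operatorname{supp}f$ and $t=a_{s(y)}y^{-1}$. So $k$ vanishes off a continuous image of $\operatorname{supp}f$, and $k\in C_c(G)$. Take $h\in C_c(G^0)$ equal to $1$ on $r(\operatorname{supp}k)$. Then $\alpha^a(g*f)=h\langle k,g\rangle_D$, which is a rank-one operator in $g$.

**The map $\zeta$ is onto.** Let $(\alpha,\beta)\in\Phi_{A(G)}$. By (M2) and (M5), the functional $\phi\mapsto\alpha(\phi)(u)$ is a character for each $u\in G^0$. By Theorem A, it is evaluation at a point $\gamma(u)$. Put $\delta=\gamma\circ J^{-1}$. Then (M3) gives
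$$\alpha(\phi)=\phi\circ\gamma,\qquad\beta(\phi)=\phi\circ\delta\qquad(\phi\in A).$$
All these functions are continuous, so $\gamma$ and $\delta$ are continuous by the Lemma.

By (M1),
$$\phi(\gamma(u))\,b(r(\gamma(u)))=\phi(\gamma(u))\,b(u)\qquad(\phi\in A,\ b\in D).$$
Choosing $\phi$ with $\phi(\gamma(u))\neq0$ shows that $r(\gamma(u))=u$. In the same way, $s(\delta(u))=u$.

Thus $\gamma$ and $\delta$ are continuous sections of $r$ and $s$ with the same image $a$. They are therefore the inverses of $r|_a$ and $s|_a$. So $a$ is a bisection and $\zeta(a)=(\alpha,\beta)$.

**The map $\zeta$ is a homeomorphism.** It is injective because $A$ separates points. Let $(a_i)$ be a net in $\Gamma$, and let $a\in\Gamma$ and $u\in G^0$. By the Lemma, $(a_i)^u\to a^u$ if and only if $\alpha^{a_i}(\phi)(u)\to\alpha^a(\phi)(u)$ for all $\phi\in A$. Similarly, $(a_i)_u\to a_u$ if and only if $\beta_{a_i}(\phi)(u)\to\beta_a(\phi)(u)$ for all $\phi\in A$. Hence $a_i\to a$ if and only if $\zeta(a_i)\to\zeta(a)$. ∎

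The proof of surjectivity did not use (M4). So (M4) follows from the other four conditions.

## 5. A further consequence

This section is not needed for Theorems A and B.

Following [4, Section 6], form $G^+$ by adjoining to each fibre $G^u$ a point $\infty^u$ with range $u$. A basis for its topology consists of the open subsets of $G$ and the sets $r^{-1}(V)\setminus C\subset G^+$, where $V\subset G^0$ is open and $C\subset G$ is compact. Each $\phi\in A$ extends continuously to $G^+$ by $\phi(\infty^u)=0$. The next statement was tentatively conjectured in [4, Section 6], and answers open problem (iii) there.

**Corollary.** *The bounded multiplicative right $D$-module maps $A\to D$ are exactly the maps $\phi\mapsto\phi\circ\gamma$, where $\gamma$ is a continuous section of $r:G^+\to G^0$. This correspondence is a homeomorphism for the topologies of pointwise convergence on $G^0$ and on $A\times G^0$.*

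*Proof.* A continuous section gives such a map, exactly as at the start of Section 4.

Conversely, let $\alpha$ be such a map. By Theorem A, the functional $\phi\mapsto\alpha(\phi)(u)$ is either zero or evaluation at a point of $G$. As in Section 4, that point lies in $G^u$. Let $\gamma(u)$ be this point, or $\infty^u$ if the functional is zero. Then $\alpha(\phi)=\phi\circ\gamma$.

We check continuity of $\gamma$ on the two kinds of basic open set. If $W\subset G$ is open and $\gamma(u)\in W$, take $\phi$ from the Lemma with $x=\gamma(u)$. Then $\{\alpha(\phi)\ne0\}$ is a neighbourhood of $u$ that $\gamma$ maps into $W$.

For the second kind, it suffices to show that $\gamma^{-1}(C)$ is closed when $C\subset G$ is compact. Let $u_n\to u$ with $\gamma(u_n)\in C$, and pass to a subsequence with $\gamma(u_n)\to x\in C$. Then $\alpha(\phi)(u)=\lim\phi(\gamma(u_n))=\phi(x)$ for all $\phi\in A$. Hence $\gamma(u)=x\in C$.

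Finally, each fibre $G^u\cup\{\infty^u\}$ is compact, and the functions in $A$ separate its points. They therefore determine its topology, which proves the last assertion. ∎

## References

[1] J. DeGaetani and M. Ghandehari, *Fourier algebras of HLS groupoids: lifts, amenability, and spectrum*, arXiv:2611.21572 (2026).

[2] J. Dixmier, *C\*-algebras*, North-Holland, Amsterdam, 1977.

[3] P. Eymard, *L'algèbre de Fourier d'un groupe localement compact*, Bull. Soc. Math. France **92** (1964), 181–236.

[4] A. L. T. Paterson, *The Fourier algebra for locally compact groupoids*, Canad. J. Math. **56** (2004), 1259–1289; arXiv:math/0310115. Numbering refers to the arXiv version.

[5] J. Renault, *A groupoid approach to C\*-algebras*, Lecture Notes in Mathematics 793, Springer, Berlin, 1980.

[6] J. Renault, *The Fourier algebra of a measured groupoid and its multipliers*, J. Funct. Anal. **145** (1997), 455–490.
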